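\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Spectral discontinuity and limits of nilpotents in $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46L05, 47A10}
\keywords{Spectrum, spectral radius, nilpotent elements, type I $C^*$-algebras, real rank zero}

\begin{abstract}
We determine, in every $C^*$-algebra, the closure of the set of discontinuities of the spectral radius and all spectra of limits of nilpotents. Outside type I, every compact connected set containing $0$ is such a spectrum. This sharpens two theorems of T.~Shulman. We also prove that the spectrum is continuous on a $C^*$-algebra exactly when all its primitive quotients are scattered, and we answer Shulman's question on normal limits of nilpotents for algebras of real rank zero.
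\end{abstract}

\maketitle

\section{Introduction}

Let $\sigma(a)$ and $\rho(a)$ denote the spectrum and the spectral radius of an element $a$ of a $C^*$-algebra $\A$. V.~Shulman and Yu.~Turovskii \cite{ST} proved that $\rho$ is continuous on $\A$ when $\A$ is type I, and T.~Shulman \cite{Sh} proved the converse. Her proof produces one point of discontinuity. Our first result shows where such points lie.

\medskip

{\bf Theorem A.} {\it Let $\A$ be a non-type I $C^*$-algebra and $I$ its largest type I ideal. The spectral radius is continuous on a neighbourhood of $a\in\A$ if and only if $\rho(a+I)<\rho(a)$. In particular, its points of discontinuity are dense in $\A$ if and only if $I=0$.}

\medskip

The converse proved in \cite{Sh} follows by taking $a=0$.

The second theorem of \cite{Sh} says that a non-type I algebra contains a limit of nilpotents whose spectrum is not $\{0\}$. The spectrum of any limit of nilpotents is connected and contains $0$. There are no other restrictions in $B(H)$ \cite{AFV}, or in unital simple purely infinite algebras \cite{Sk}. In UHF algebras, Skoufranis \cite{Sk} found normal limits of nilpotents whose spectrum is a disc. We show that every non-type I algebra realizes all the possible spectra.

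\medskip

{\bf Theorem B.} {\it Let $\A$ be a non-type I $C^*$-algebra, let $\Gamma\subset\mathbb C$ be a compact connected set containing $0$, and let $\epsilon>0$. Then there is a limit of nilpotents $a\in\A$ such that
$$\sigma(a)=\Gamma,\qquad \|a\|=\rho(a),$$
and $a$ is within $\epsilon$ of a normal element of $\A$.}

\medskip

The spectrum itself, with the Hausdorff metric, can be discontinuous on a type I algebra. A sufficient condition for its continuity was found in \cite[Section 9]{ST}. We prove that this condition is necessary.

\medskip

{\bf Theorem C.} {\it The spectrum is continuous on a $C^*$-algebra $\A$ if and only if $\sigma(\pi(a))$ is countable for every $a\in\A$ and every irreducible representation $\pi$ of $\A$.}

\medskip

One cannot take $\epsilon=0$ in Theorem B: a residually type I algebra has no non-zero normal limits of nilpotents \cite{Sh} (see also \cite{ES}). Shulman asked which $C^*$-algebras do have them. We answer this for algebras of real rank zero, which include all AF algebras. Here $\|T\|_e=\dist(T,K(H))$ is the essential norm, and $M_{2^\infty}$ is the CAR algebra.

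\medskip

{\bf Theorem D.} {\it For a $C^*$-algebra $\A$ of real rank zero the following are equivalent:

1) some non-zero normal element of $\A$ is a limit of nilpotents;

2) there is a non-zero $h\in\A$ such that $\|\pi(h)\|=\|\pi(h)\|_e$ for every irreducible representation $\pi$ of $\A$;

3) there is a non-zero $*$-homomorphism $C_0((0,1])\otimes M_{2^\infty}\to\A$.

\noindent The implications 3) $\Rightarrow$ 1) $\Rightarrow$ 2) hold in every $C^*$-algebra.}

\medskip

The ``if'' parts of Theorems A and C belong to the theory developed in \cite[Section 9]{ST}. We include short proofs and claim no novelty for them.

\section{Preliminaries}

Ideals are closed and two-sided, and $\langle x\rangle$ is the ideal generated by $x$. Spectra are computed in $\tilde\A$, which is $\A$ if $\A$ is unital and its unitization otherwise. For $S\subset\mathbb C$ put $S_\delta=\{z:\dist(z,S)\le\delta\}$. We write $X^{(k)}$ for the direct sum of $k$ copies of a matrix $X$, and $\mathbb D$ for the open unit disc.

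\subsection{Semicontinuity}
Both $\sigma$ and $\rho$ are upper semicontinuous. Newburgh's theorem \cite{New} states that if $a_n\to a$, then every neighbourhood of a non-empty clopen subset of $\sigma(a)$ meets $\sigma(a_n)$ for large $n$. Hence $\sigma$ is continuous at elements with countable spectrum, and a limit of nilpotents has connected spectrum containing $0$.

\subsection{Type I algebras and AF-telescopes}
Subalgebras and quotients of type I algebras are type I. A non-zero type I algebra has a non-zero commutative hereditary subalgebra. If $I$ is the largest type I ideal of $\A$, then $\A/I$ has no such subalgebra. See \cite[Chapter 6]{Ped} for these facts.

Given powers $r_1<r_2<\dots$ of $2$, regard $M_{2^\infty}$ as the limit of the algebras $M_{r_n}$ under the maps $X\mapsto X^{(r_{n+1}/r_n)}$. The associated AF-telescope is
$$\mathcal T=\{f\in C_0((0,\infty],M_{2^\infty}) : f(t)\in M_{r_n}\text{ whenever } t\le n\}.$$
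By the theorem of Glimm and Sakai \cite{Gl,Sa}, a non-type I algebra has a $C^*$-subalgebra that maps onto $M_{2^\infty}$. By \cite{LP}, $\mathcal T$ is projective, that is, $*$-homomorphisms from $\mathcal T$ into quotients lift. As in \cite{Sh}, we use the two results together.

\begin{theorem}\label{lift}
If $\A$ is not type I, there are a $C^*$-subalgebra $\B\subseteq\A$ and $*$-homomorphisms $\phi:\mathcal T\to\B$ and $q:\B\to M_{2^\infty}$ such that $q(\phi(f))=f(\infty)$ for all $f\in\mathcal T$.
\end{theorem}

\subsection{Scattered algebras}
If all self-adjoint elements of a $C^*$-algebra have countable spectrum, then so do all its elements; see \cite{Hu} and \cite[Section 8]{ST}. Such algebras are called {\it scattered}.

\subsection{Real rank zero}
Let $\A$ have real rank zero. Every hereditary subalgebra of $\A$ is the closed span of its projections \cite{BP}. Let $V(\A)$ be the monoid of Murray--von Neumann classes of projections in matrices over $\A$, with its algebraic order. It has the {\it refinement property} \cite{Zh,AP}: if $\sum_i x_i=\sum_j y_j$ (finite sums), there are $z_{ij}$ with $x_i=\sum_j z_{ij}$ and $y_j=\sum_i z_{ij}$. For projections $p,q$ one has $p\in\langle q\rangle$ if and only if $[p]\le n[q]$ for some $n$.

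\section{Proof of Theorems A and B}

We will build a convergent path of nilpotent matrices and transfer it to $\A$ by Theorem \ref{lift}. The building blocks are polynomials in almost normal nilpotent matrices. Such blocks are familiar from the work of Herrero \cite{He} and Skoufranis \cite{Sk}. What we need in addition is to insert finer and finer blocks along short paths of nilpotents, while controlling the resolvents.

\begin{lemma}\label{shift}
Let $\eta>0$. For all large $d$ there are contractions $Y,V\in M_d$ such that $Y$ is nilpotent, $V$ is diagonal, $\|Y-V\|\le\eta$ and $\overline{\mathbb D}\subseteq\sigma(V)_\eta$.
\end{lemma}

\begin{proof}
Let $Ye_j=w_je_{j+1}$ for $j<d$ and $Ye_d=0$, where $w_j=\sin(\pi j/d)$. Then $\|Y^*Y-YY^*\|\le 2\pi/d$. Lin's theorem \cite{Lin} says that a contractive matrix with small self-commutator is close to a normal matrix, uniformly in the dimension. So there are normal contractions $V\in M_d$ with $\|Y-V\|\to0$ as $d\to\infty$.

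Let $\lambda=|\lambda|e^{i\theta}\in\overline{\mathbb D}$ and $L=\lfloor\sqrt d\rfloor$. Choose $1\le k\le d/2$ with $|w_k-|\lambda||\le\pi/d$. The unit vector $\xi=L^{-1/2}\sum_{j=k}^{k+L-1}e^{-ij\theta}e_j$ satisfies
$$\|(Y-\lambda)\xi\|\le \pi L/d+2/\sqrt L.$$
Since $V$ is normal, $\dist(\lambda,\sigma(V))\le\|(V-\lambda)\xi\|$, and this tends to $0$ uniformly in $\lambda$. Finally, conjugate $Y$ and $V$ by a unitary that diagonalizes $V$.
\end{proof}

\begin{lemma}\label{block}
Let $\Gamma\ni0$ be compact and connected, with $R=\max_{z\in\Gamma}|z|>0$, and let $\delta>0$. For all large $d$ there are continuous paths $Z,N:[0,1]\to M_d$ with $Z(0)=N(0)=0$ such that

(a) $Z(s)$ is nilpotent, $N(s)$ is diagonal, $\|Z(s)\|\le R$ and $\|Z(s)-N(s)\|\le\delta$ for all $s$;

(b) $\sigma(N(s))\subseteq\Gamma_\delta$ for all $s$, and $\Gamma\subseteq\sigma(N(1))_\delta$;

(c) $\|(Z(1)-\lambda)^{-1}\|\le 1/\dist(\lambda,\Gamma_\delta)$ for $\lambda\notin\Gamma_\delta$.
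\end{lemma}

\begin{proof}
Put $\gamma=\min(\delta,R)/4$, and let $\Omega$ be the open $\gamma$-neighbourhood of $(1-\gamma/R)\Gamma$. It is a connected open set containing $0$, with $\Omega\subseteq R\mathbb D\cap\Gamma_{2\gamma}$ and $\Gamma\subseteq\Omega_\gamma$. By uniformization there is a holomorphic surjection $g:\mathbb D\to\Omega$ with $g(0)=0$. Choose $r<1$ with $\Omega\subseteq g(r\overline{\mathbb D})_\gamma$. A Taylor polynomial $p$ of $z\mapsto g(rz)$ of high enough degree satisfies
$$p(0)=0,\qquad p(\overline{\mathbb D})\subseteq\Omega,\qquad \Gamma\subseteq p(\overline{\mathbb D})_{3\gamma}.$$
Write $p(z)=\sum p_jz^j$ and $C=\sum j|p_j|$. Take $Y,V$ from Lemma \ref{shift} with $C\eta\le\gamma$, and set
$$Z(s)=p(sY),\qquad N(s)=p(sV).$$
Then $Z(s)$ is nilpotent and $\|Z(s)-N(s)\|\le C\eta\le\delta$. Since $p$ is $C$-Lipschitz on $\overline{\mathbb D}$, (b) holds. The bound $\|Z(s)\|\le R$ and the estimate (c) are von Neumann's inequality for the functions $p$ and $1/(p-\lambda)$.
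\end{proof}

The next lemma says that a moving eigenvalue can be hidden among many fixed ones.

\begin{lemma}\label{absorb}
Let $\delta>0$, let $D$ be a diagonal matrix, and let $E(s)$, $s\in[0,1]$, be a continuous path of diagonal matrices with $\sigma(E(s))\subseteq\sigma(D)_\delta$. For all large $k$ there is a continuous path of unitaries $W(s)$ with $W(0)=1$ and
$$\|W(s)\big(E(s)\oplus D^{(k)}\big)W(s)^*-E(0)\oplus D^{(k)}\|\le5\delta,\qquad s\in[0,1].$$
\end{lemma}

\begin{proof}
We can use different copies of $D$ for different diagonal entries of $E$. So assume that $E(s)=\mu(s)$ is a $1\times1$ matrix. Choose $0=s_0<\dots<s_l=1$ so that $\mu$ oscillates by at most $\delta$ on each $[s_{j-1},s_j]$. Put $c_0=\mu(0)$, and for $j\ge1$ choose $c_j\in\sigma(D)$ with $|c_j-\mu(s_j)|\le\delta$. Then $|c_j-c_{j-1}|\le3\delta$, and $|\mu(s)-c_j|\le2\delta$ on $[s_{j-1},s_j]$.

If $k\ge l$, then $\mu(s)\oplus D^{(k)}$ has a direct summand $\diag(\mu(s),c_1,\dots,c_l)$, acting on basis vectors $\xi_0,\dots,\xi_l$. The unitaries will act trivially on the other basis vectors. For $s\in[s_{j-1},s_j]$ put $W(s)=G_j(s)W(s_{j-1})$, where $G_j(s)$ rotates the plane of $\xi_{j-1},\xi_j$ through an angle that increases from $0$ to $\pi/2$.

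By induction on $j$, conjugation by $W(s)$ turns our summand into
$$\diag(c_1,\dots,c_{j-1})\oplus F(s)\oplus\diag(c_{j+1},\dots,c_l),$$
where $F(s)$ is a normal $2\times 2$ matrix with eigenvalues $\mu(s)$ and $c_j$. Now $\|F(s)-c_j\|\le2\delta$ and $\|\diag(c_{j-1},c_j)-c_j\|\le3\delta$. Hence the displayed matrix is within $5\delta$ of $\diag(c_0,\dots,c_l)$.
\end{proof}

{\it Proof of Theorem B.} We may assume that $R=\max_{z\in\Gamma}|z|>0$. Put $\delta_n=2^{-n}\epsilon/13$. Apply Lemma \ref{block} with $\delta=\delta_n$ to get paths $Z_n,N_n$ in $M_{d_n}$, where $d_1<d_2<\dots$ are powers of $2$.

We construct by induction powers $r_1<r_2<\dots$ of $2$ and a continuous path $f:(0,\infty)\to M_{2^\infty}$. Writing $X_n=f(n)$, we require that

(i) for $t\le n$, $f(t)$ is a nilpotent element of $M_{r_n}$ of norm at most $R$;

(ii) $X_n$ is unitarily equivalent to a direct sum of copies of $Z_1(1),\dots,Z_n(1)$ in which $Z_n(1)$ occurs;

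(iii) $\|f(n+s)-X_n\|\le12\delta_n$ for $s\in[0,1]$.

\noindent Start with $r_1=d_1$ and $f=Z_1$ on $(0,1]$. Suppose that $f$ is defined on $(0,n]$, and let $m=d_{n+1}/d_n$. Define a path of nilpotents in $M_{d_{n+1}}$ by
$$S(s)=\begin{cases}Z_n(1-2s)^{(m)},& 0\le s\le1/2,\\ Z_{n+1}(2s-1),&1/2\le s\le1,\end{cases}$$
and define $E(s)$ in the same way from $N_n$ and $N_{n+1}$. Then $\|S(s)-E(s)\|\le\delta_n$ and
$$\sigma(E(s))\subseteq\Gamma_{\delta_n}\subseteq\sigma(N_n(1))_{2\delta_n}.$$
Apply Lemma \ref{absorb} with $D=N_n(1)$ and $\delta=2\delta_n$, choosing $k$ so that $m+k$ is a power of $2$. The matrices
$$S'(s)=W(s)\big(S(s)\oplus Z_n(1)^{(k)}\big)W(s)^*$$
are nilpotent and have norm at most $R$. Moreover $S'(0)=Z_n(1)^{(m+k)}$ and
$$\|S'(s)-S'(0)\|\le\delta_n+10\delta_n+\delta_n=12\delta_n.$$
Put $r_{n+1}=(m+k)r_n$. By (ii), the image of $X_n$ in $M_{r_{n+1}}$ has the form $U(S'(0)\oplus Q)U^*$, where $U$ is unitary and $Q$ is a possibly empty direct sum of copies of $Z_1(1),\dots,Z_n(1)$. Setting $f(n+s)=U(S'(s)\oplus Q)U^*$ completes the induction.

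By (iii), $f(t)$ converges to some $X=f(\infty)$, so $f\in\mathcal T$. The functions $f_n(t)=f(\min(t,n))$ belong to $\mathcal T$, satisfy $f_n^{r_n}=0$, and converge to $f$. The function $g(t)=N_1(\min(t,1))$ is a normal element of $\mathcal T$, and
$$\|f-g\|\le\delta_1+12\sum_n\delta_n<\epsilon.$$

We claim that $\sigma(X)=\Gamma$. Let $\lambda\in\Gamma$. By (a), (b) and (ii) there are unit vectors $\xi_n$ with $\|(X_n-\lambda)\xi_n\|\le2\delta_n$. Hence $X-\lambda$ is not invertible. Now let $\lambda\notin\Gamma$. Then $\lambda\ne0$, so every $Z_j(1)-\lambda$ is invertible, and by (c) the inverses are uniformly bounded. By (ii), $\sup_n\|(X_n-\lambda)^{-1}\|<\infty$, and so $X-\lambda$ is invertible. This proves the claim. All other values of $f$ are nilpotent, so $\sigma(f)=\Gamma$ as well.

Take $\phi$ and $q$ from Theorem \ref{lift} and put $a=\phi(f)$. Then $a$ is the limit of the nilpotents $\phi(f_n)$, so $0\in\sigma(a)$. Since $q(a)=X$,
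$$\Gamma=\sigma(X)\subseteq\sigma(a)\subseteq\sigma(f)=\Gamma.$$
Finally, $\|a\|\le R=\rho(a)$, and $a$ is within $\epsilon$ of the normal element $\phi(g)$. \qed

\bigskip

{\it Proof of Theorem A.} Put $r=\rho(a)$, and suppose first that $\rho(a+I)<r$. We have $\rho(a+P)=\inf_n\|a^n+P\|^{1/n}$ for every ideal $P$. So the family of ideals $P$ with $\rho(a+P)=r$ is stable under closed unions of chains, and it has a maximal element $P$.

If $P$ were the intersection of two larger ideals $P_1,P_2$, we would have $r=\max_i\rho(a+P_i)<r$. So $\A/P$ is prime. Since $I\not\subseteq P$, the algebra $\A/P$ has a non-zero commutative hereditary subalgebra, which is prime and hence one-dimensional. The corresponding minimal projection generates an essential ideal isomorphic to some $K(H)$. Thus we may write $K(H)\subseteq\A/P\subseteq B(H)$.

By maximality of $P$, the essential spectral radius of $a+P$ is less than $r$. Therefore the points of $\sigma(a+P)$ of modulus $r$ are isolated. If $a_n\to a$, Newburgh's theorem gives
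$$\liminf\rho(a_n)\ge\liminf\rho(a_n+P)\ge r.$$
So $\rho$ is continuous at $a$. As $x\mapsto\rho(x+I)$ is upper semicontinuous, the inequality $\rho(x+I)<\rho(x)$ persists for $x$ near $a$. Hence $\rho$ is continuous on a neighbourhood of $a$.

Now suppose that $\rho(a+I)=r$, and let $\delta>0$. We will find a point of discontinuity within $2\delta$ of $a$. Let $\theta$ be the canonical unital map from $\tilde\A$ to the multiplier algebra of $\A/I$. Choose $\lambda\in\sigma(\theta(a))$ with $|\lambda|=r$, and put $d=|a-\lambda|\in\tilde\A$. Since $\lambda$ is a boundary point of the spectrum, $\theta(a)-\lambda$ is not left invertible. Thus $0\in\sigma(\theta(d))$.

Let $0<\eta<\delta$, with $\eta<r$ if $r>0$. Choose continuous functions $g,h:[0,\infty)\to[0,1]$ that vanish on $[\eta,\infty)$ and satisfy $h(0)=1$ and $gh=h$. Set
$$b=a-(a-\lambda)g(d),\qquad \B=\overline{h(d)\A h(d)}.$$
Then $b\in\A$, because $\lambda g(|\lambda|)=0$, and $\|b-a\|=\|dg(d)\|\le\eta$. By taking $\eta$ small we arrange that $\rho(b)<r+\delta$. Since $\theta(h(d))\ne0$, the image of $\B$ in $\A/I$ is a non-zero hereditary subalgebra. So $\B$ is not type I.

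We have $(b-\lambda)h(d)=0$, so $by=\lambda y$ for all $y\in\B$. Consequently, for $y\in\B$ and $|z|>\max(\rho(b),r)$,
$$z-b-y=(z-b)\Big(1-\frac{y}{z-\lambda}\Big).$$
Such a number $z$ therefore lies in $\sigma(b+y)$ if and only if $z-\lambda\in\sigma(y)$. By Theorem B there are nilpotents $x_n\in\B$ converging to an element $x$ with $\|x\|=\delta$ and $\sigma(x)=\delta\overline{\mathbb D}$. Then
$$\rho(b+x_n)\le\max(\rho(b),r)<r+\delta\le\rho(b+x).$$
So $\rho$ is discontinuous at $b+x$, and $\|b+x-a\|\le2\delta$.

The last assertion of the theorem follows, since a non-zero positive $a\in I$ satisfies $\rho(a+I)<\rho(a)$. \qed

\section{Proof of Theorem C}

We use Lumer's example of spectral discontinuity, a bilateral shift with one weight tending to zero (see \cite[Solution 102]{Hal} and \cite[Section 9]{ST}). The point is that this example can be lifted from a quotient.

\begin{lemma}\label{lumer}
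Let $\pi$ be a representation of $\A$ on $H$, extended unitally to $\tilde\A$, with $K(H)\subseteq\pi(\A)$. Suppose that there are a unitary $u\in1+\A$ and an orthonormal family $(e_j)_{j\in\mathbb Z}$ in $H$ with $\pi(u)e_j=e_{j+1}$. Then $\sigma$ is not continuous on $\A$.
\end{lemma}

\begin{proof}
Let $U=\pi(u)$, let $P$ be the projection onto $\mathbb Ce_0$, and choose a contraction $p\in\A$ with $\pi(p)=P$. Put $T_n=U(1-(1-2^{-n})P)$. We construct $a_n\in1+\A$, starting from $a_0=u$, such that
$$\pi(a_n)=T_n,\qquad\sigma(a_n)\cap\tfrac12\overline{\mathbb D}=\emptyset,\qquad\|a_{n+1}-a_n\|\le2^{-n-1}.$$
Given $a_n$, put $c=2^{-n-1}up$. For $|z|\le1/2$ a direct computation gives
$$(T_n-z)\sum_{j\ge0}z^je_{-j}=2^{-n}e_1.$$
So $\pi((a_n-z)^{-1}c)$ vanishes on $e_0^\perp$ and sends $e_0$ to $\frac12\sum_{j\ge0}z^je_{-j}$. Its norm is therefore at most $1/\sqrt3$.

Let $(k_i)$ be an approximate unit of $\ker\pi\subseteq\A$. Then $\|x(1-k_i)\|\to\|\pi(x)\|$, uniformly for $x$ in compact subsets of $\A$. Hence for some $i$ we have
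$$\|(a_n-z)^{-1}c(1-k_i)\|<1\quad\text{for all }|z|\le1/2.$$
Put $a_{n+1}=a_n-c(1-k_i)$. Then $\pi(a_{n+1})=T_{n+1}$, and for $|z|\le1/2$ the element
$$a_{n+1}-z=(a_n-z)\big(1-(a_n-z)^{-1}c(1-k_i)\big)$$
is invertible. This completes the construction.

The limit $a=\lim a_n$ is not invertible, because $\pi(a)=U(1-P)$. Hence $\sigma$ is discontinuous at $a-1\in\A$.
\end{proof}

{\it Proof of Theorem C.} Assume the countability condition, and let $a_n\to a$ and $\lambda\in\sigma(a)$. Some pure state of $\tilde\A$ vanishes on $(a-\lambda)^*(a-\lambda)$ or on $(a-\lambda)(a-\lambda)^*$. So $\lambda\in\sigma(\pi(a))$ for some irreducible representation $\pi$ of $\tilde\A$. This spectrum is countable, and therefore
$$\dist(\lambda,\sigma(a_n))\le\dist(\lambda,\sigma(\pi(a_n)))\to0.$$
Together with upper semicontinuity, this proves that $\sigma$ is continuous.

Conversely, let $\sigma$ be continuous. Then $\rho$ is continuous, so $\A$ is type I. Suppose that $\pi(\A)$ is not scattered for some irreducible representation $(\pi,H)$. Then $\pi(h_0)$ has uncountable spectrum for some self-adjoint $h_0\in\A$. Choose a separable reducing subspace $H_0$ for $\pi(h_0)$ on which the spectrum is the same. The essential spectrum of $\pi(h_0)|_{H_0}$ contains a Cantor set that avoids $0$. Take a continuous function $g:\mathbb R\to[0,1]$ with $g(0)=0$ that maps this Cantor set onto $[0,1]$. Then $\pi(g(h_0))|_{H_0}$ has essential spectrum $[0,1]$.

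By the Weyl--von Neumann theorem, some compact self-adjoint perturbation of this operator is unitarily equivalent to multiplication by $t$ on $L^2[0,1]$. Since $K(H)\subseteq\pi(\A)$, there is a self-adjoint $h\in\A$ such that $H_0$ reduces $\pi(h)$ and $\pi(h)|_{H_0}$ is this perturbed operator. For $u=e^{2\pi ih}$, the restriction $\pi(u)|_{H_0}$ is a bilateral shift. Lemma \ref{lumer} now gives a contradiction. \qed

\section{Proof of Theorem D}

In the next three lemmas $\A$ has real rank zero, and $h\in\A$ is a positive element of norm one that satisfies condition 2). For $0<t<1$ put $J_t=\langle(h-t)_+\rangle$. These ideals are non-zero and decrease as $t$ grows. By 2), for every irreducible representation $(\pi,H)$,
\begin{equation}\label{noncompact}
\pi(J_t)\ne0\ \Longrightarrow\ \pi(J_t)\not\subseteq K(H).
\end{equation}
For projections $e,f\in\A$ we write $e\succ f$ if there are $0<s<t<1$ with $J_s\subseteq\langle e\rangle$ and $f\in J_t$. This relation depends only on $\langle e\rangle$ and $\langle f\rangle$. It implies that $e\ne0$ and $f\in\langle e\rangle$. We call a projection {\it even} if it is the sum of two orthogonal equivalent projections.

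The first lemma is a relative form of the halving results of \cite{PR,ER}. The second rests on a standard computation in refinement monoids.

\begin{lemma}\label{split}
If $e\succ f$, there is a projection $r\le e$ with $[r]\le[e-r]$ and $e\succ r\succ f$. In particular, $\langle e-q\rangle=\langle e\rangle$ for every projection $q\le r$.
\end{lemma}

\begin{proof}
Choose $s_0<s<t<t_0$ in $(0,1)$ with $J_{s_0}\subseteq\langle e\rangle$ and $f\in J_{t_0}$. Let $\mathcal R$ be the set of projections $r\in J_s$ with $2[r]\le[e]$. It suffices to find $r\in\mathcal R$ with $J_t\subseteq\langle r\rangle$, since we can then replace $r$ by one of two orthogonal copies of it under $e$.

We first show that the ideals $\langle r\rangle$, $r\in\mathcal R$, are upward directed. Let $r_1,r_2\in\mathcal R$, and write $[e]=2[r_1]+x=[r_2]+[r_2]+y$. Refinement gives
$$[r_2]=u_1+v_1=u_2+v_2,\qquad u_1+u_2\le2[r_1],\qquad v_1+v_2\le x.$$
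A second refinement gives $v_1=w'+w$ with $w'\le u_2$ and $w\le v_2$. Then
$$2w\le x,\qquad w\le[r_2]\le2[r_1]+w.$$
So a subprojection $r$ of $e$ of class $[r_1]+w$ belongs to $\mathcal R$, and $r_1,r_2\in\langle r\rangle$.

Let $J\subseteq J_s$ be the closed union of these ideals, and suppose that $J\ne J_s$. Take an irreducible representation $(\pi,H)$ of $\A$ with $\pi(J)=0$ and $\pi(J_s)\ne0$. Since $J_s\subseteq\langle e\rangle$, (\ref{noncompact}) shows that $\pi(e)$ has infinite rank. The algebra $\B=eJ_se$ acts irreducibly on $\pi(e)H$, so $\pi(\B)$ is not commutative. As $\B$ is the closed span of its projections, there are a projection $p\in\B$ and an element $b\in\B$ such that $z=(e-p)bp$ satisfies $\pi(z)\ne0$.

The hereditary subalgebra generated by $z^*z$ contains a projection $r$ with $\pi(r)\ne0$. We have $r\le p$, and the polar decomposition of $z$ shows that $[r]\le[e-p]$. So $r\in\mathcal R$, which contradicts $\pi(J)=0$.

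Thus $(h-s)_+\in J$. By directedness, $\|(h-s)_++\langle r\rangle\|<t-s$ for some $r\in\mathcal R$. This gives $(h-t)_+\in\langle r\rangle$.
\end{proof}

\begin{lemma}\label{even}
Let $p,r$ be orthogonal projections with $p\in\langle r\rangle$. There is a projection $q\le r$ such that $q\in\langle p\rangle$ and $p+q$ is even.
\end{lemma}

\begin{proof}
If $x,y\le[r]$ in $V(\A)$, refinement gives $x=w+u$ and $y=w+v$ with $w+u+v\le[r]$. So $x+y=2w+(u+v)$ with $u+v\le[r]$. Since $[p]\le n[r]$ for some $n$, refinement also shows that $[p]$ is a finite sum of elements dominated by $[r]$. By induction, $[p]=2w+z$ for some $w$ and some $z\le[r]$. Take $q\le r$ of class $z$.
\end{proof}

A {\it chain of length $m$} is a family of pairwise orthogonal projections
$$e_1\succ e_2\succ\dots\succ e_m\succ0.$$
Its {\it support} is $E=\sum_j e_j$ and its {\it height} is $c=\sum_j\frac jm e_j$. Note that $\|c\|=1$.

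\begin{lemma}\label{step}
Given a chain of length $m$ with support $E$ and height $c$, there are a chain of length $2m$ with support $E'\le E$ and height $c'$, and a partial isometry $v\in E\A E$, such that
$$v^*v=E',\qquad vv^*\perp E',\qquad\|c'+vc'v^*-c\|\le2/m.$$
\end{lemma}

\begin{proof}
Put $e_{m+1}=0$, and choose $r_j\le e_j$ by applying Lemma \ref{split} to $e_j\succ e_{j+1}$. We define projections $q_j\le r_j$ by downward induction, starting with $q_m=0$. Let $j\ge2$. Since $r_{j-1}\succ e_j$, Lemma \ref{even} provides $q_{j-1}\le r_{j-1}$ such that $q_{j-1}\in\langle e_j\rangle$ and
$$f_j=e_j-q_j+q_{j-1}$$
is even. By the last assertion of Lemma \ref{split}, $\langle f_j\rangle=\langle e_j\rangle$. Likewise $e_1-q_1\succ e_2$, so Lemma \ref{split} gives an even projection $f_1\le e_1-q_1$ with $f_1\succ e_2$. Thus $f_1,\dots,f_m$ is a chain of even projections under $E$. Its height satisfies
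$$c-\sum_j\frac jm f_j=\frac1m\Big((e_1-q_1-f_1)-\sum_jq_j\Big).$$
The right-hand side has norm at most $1/m$.

Write $f_j=g_j+v_jv_j^*$, where $v_j$ is a partial isometry and $g_j=v_j^*v_j$. Put $v=\sum_j v_j$ and $g_{m+1}=0$. Then $g_j\succ g_{j+1}$. By Lemma \ref{split} we can write $g_j=e'_{2j-1}+e'_{2j}$ with
$$\langle e'_{2j-1}\rangle=\langle g_j\rangle,\qquad g_j\succ e'_{2j}\succ g_{j+1}.$$
The projections $e'_1,\dots,e'_{2m}$ form a chain with support $v^*v$. Its height $c'$ is within $1/(2m)$ of $\sum_j\frac jm g_j$. Hence $c'+vc'v^*$ is within $1/(2m)$ of $\sum_j\frac jm f_j$, and the estimate follows.
\end{proof}

{\it Proof of Theorem D.} Let $\iota\in C_0((0,1])$ be the function $\iota(t)=t$.

3) $\Rightarrow$ 1). By \cite[Section 3]{Sk}, $M_{2^\infty}$ contains a non-zero normal limit of nilpotents $N$. Then $\iota\otimes N$ is also a normal limit of nilpotents. Since $M_{2^\infty}$ is simple, this element generates $C_0((0,1])\otimes M_{2^\infty}$ as an ideal. So its image under a non-zero $*$-homomorphism is non-zero.

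1) $\Rightarrow$ 2). Let $h$ be a non-zero normal limit of nilpotents. Every $\sigma(\pi(h))$ is connected and contains $0$, so it has no non-zero isolated points. For a normal operator this implies that the norm equals the essential norm.

2) $\Rightarrow$ 3). Replace $h$ by $|h|/\|h\|$. Projections span a dense subspace of $\A$, so the ideals generated by finitely many projections have dense union. Each of them is generated by one projection in $\A$, because $\A$ has an approximate unit of projections and its ideals do too \cite{BP}. In particular there is a projection $e\in\A$ with $\|h+\langle e\rangle\|<1/2$. Then $J_{1/2}\subseteq\langle e\rangle$, so $e$ is a chain of length one.

Iterating Lemma \ref{step}, we obtain for each $n\ge0$ a chain of length $2^n$, with support $E_n$ and height $c_n$, and a partial isometry $v_n\in E_n\A E_n$, such that
$$v_n^*v_n=E_{n+1}\perp v_nv_n^*,\qquad\|c_{n+1}+v_nc_{n+1}v_n^*-c_n\|\le2^{1-n}.$$
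Put $w_{n,0}=E_{n+1}$ and $w_{n,1}=v_n$. For $n\ge1$ and a word $\alpha=(\alpha_0,\dots,\alpha_{n-1})\in\{0,1\}^n$, let $V_\alpha=w_{0,\alpha_0}\cdots w_{n-1,\alpha_{n-1}}$. Then $V_\alpha^*V_\beta=\delta_{\alpha\beta}E_n$. So the formula $\Phi_n(e_{\alpha\beta}\otimes y)=V_\alpha yV_\beta^*$, where the $e_{\alpha\beta}$ are matrix units, defines an injective $*$-homomorphism
$$\Phi_n:M_{2^n}\otimes E_n\A E_n\to\A.$$
Identify $x\in M_{2^n}$ with $x\otimes1\in M_{2^{n+1}}$. Then
$$\Phi_{n+1}(x\otimes y)=\Phi_n\big(x\otimes(y+v_nyv_n^*)\big),\qquad y\in E_{n+1}\A E_{n+1}.$$
Define $*$-homomorphisms $\psi_n:C_0((0,1])\otimes M_{2^n}\to\A$ by $\psi_n(g\otimes x)=\Phi_n(x\otimes g(c_n))$. For $x\in M_{2^n}$ we get
$$\|\psi_{n+1}(\iota\otimes x)-\psi_n(\iota\otimes x)\|\le2^{1-n}\|x\|.$$
Therefore the $\psi_n$ converge pointwise on the $*$-algebra generated by the elements $\iota\otimes x$, $x\in\bigcup_nM_{2^n}$. This algebra is dense in $C_0((0,1])\otimes M_{2^\infty}$. The limit is contractive, so it extends to a $*$-homomorphism $\psi$, and
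$$\|\psi(\iota\otimes1)\|=\lim\|c_n\|=1.$$
\qed

\bigskip

Condition 2) also shows that the necessary condition found in \cite{Sh} is not sufficient.

\begin{proposition}
There is a separable $C^*$-algebra that is not residually type I and has no non-zero normal limits of nilpotents.
\end{proposition}

\begin{proof}
Represent $\mathcal T$ faithfully on a separable Hilbert space $H$ so that $\mathcal T\cap K(H)=0$, and let $\A=\mathcal T+K(H)$. A $*$-homomorphism on $\A$ either is injective or kills $K(H)$. Since $\A$ is not type I, it is not residually type I.

Suppose that $h\in\A$ satisfies the norm equality in 2). Then $h$ vanishes in all finite-dimensional irreducible representations. These separate the points of $\A/K(H)\cong\mathcal T$, so $h$ is compact. The identity representation now gives $\|h\|=\|h\|_e=0$. It remains to use the implication 1) $\Rightarrow$ 2).
\end{proof}

We do not know whether 2) implies 1) without the assumption of real rank zero. In that generality Shulman's question is not settled here.

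\end{document}
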